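# Growth & Gain: A Cube-Root Law for Criticality in Artificial Spatio-temporal Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Birkoben and Kohlstedt proposed growing a hardware network under stimulation and steering it to criticality by monitoring it globally. They left open how homeostasis should enter such a system and what determines its set-point.

Here we answer both questions for linear, excitatory, stochastically spiking networks with directed links and heterogeneous delays. Each neuron raises its gain steadily and lowers it when it fires, and it observes nothing else. We prove that this rule holds a network whose weights change at relative speed $\nu$ within a distance of order $\nu^{1/3}$ of the critical point. For uniform growth the bound is explicit and holds on every topology. We also prove that no controller achieves a better exponent at the same mean firing rate, even if it knows the wiring and records every spike. For uniformly growing networks of a fixed number of equal modules, the local rule is optimal up to a factor that does not depend on network size.

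**Keywords:** Bio-inspired computing · Homeostasis · Ontogenesis · Self-organized criticality · Hawkes processes

## 1 Introduction

How close to criticality can a network stay while it is still being built? The question is central to the artificial spatio-temporal networks of Birkoben and Kohlstedt (2022). In their concept, a materials network grows between spiking units while stimuli are applied. An external stage records structure and activity, and interventions guide the system towards a cortex-like topology and self-organized criticality (SOC).

Their proposal comes without a guarantee of success, and they identify several gaps. Homeostasis is missing from the design. It is unclear how a single neuron could sense the global state, or what should fix its target activity. Transparent benchmarks are also lacking.

We close these gaps for the goal of criticality, within a standard stochastic model. Let $\ell(t)$ be the logarithm of the spectral radius of the effective coupling matrix, so that $\ell=0$ is the critical point. Consider $N$ neurons with mean firing rate $r$ and effective in-degree at least $q$. Let their weights share an unknown factor that changes at a small relative speed $\nu$. We prove that the best worst-case time average of $|\ell|$ lies between

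$$
\frac1{48}\Big(\frac{\nu}{Nr}\Big)^{1/3}
\qquad\text{and}\qquad
150\Big(\frac{\nu\log 2N}{qr}\Big)^{1/3}.
$$

The lower bound applies to every controller that observes the spikes. The upper bound is achieved by neurons that count only their own spikes. The exponent $1/3$ persists when each link grows or shrinks in its own activity-dependent way.

Chapter 2 reviews earlier work, and Chapter 3 introduces the model. Chapter 4 proves the guarantees for the local rule. Chapter 5 establishes the benchmark for all controllers. Chapters 6 and 7 discuss the consequences and limits of the results.

## 2 The current state of homeostatic criticality

That local, activity-dependent changes can lead a network towards a phase transition is an established idea (Bornholdt and Rohlf, 2000; Abbott and Rohrkemper, 2007; Levina et al., 2007). Zeraati et al. (2021) review the field.

The closest work is that of Kossio et al. (2018). In their Hawkes network, neurites extend steadily and retract at each spike, and our rule is a multiplicative version of theirs. They derive the branching parameter $1-h/r$, where $h$ is the spontaneous rate, together with the avalanche distributions. Their derivation assumes symmetric couplings and a stationary state, and it neglects fluctuations of the couplings. Convergence is observed in simulations.

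These fluctuations matter. Zierenberg et al. (2018) found, by mean-field arguments and simulations, that weak input turns near-critical activity into bursting. Related departures from criticality were described by Bonachela and Muñoz (2009) and Kinouchi et al. (2019).

Further evidence for self-tuning comes from echo-state networks (Schubert and Gros, 2021), oscillator networks (Feketa et al., 2022) and deep networks (Vock and Meisel, 2026). Convergence theorems exist for low-dimensional deterministic systems (Moreau et al., 2002). We know of no earlier bound on the distance to criticality for a stochastic, homeostatic network of general topology that adapts at a finite rate, even on a static substrate.

The exponent $1/3$ is classical for estimating a Lipschitz drifting parameter (Belitser, 2000; Khasminskii and Liptser, 2003), and our lower bound adapts the usual testing argument. Our main contribution is to show that uncoordinated neurons attain this exponent for a global quantity that none of them estimates.

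## 3 Information processing in a growing network

### 3.1 Local aspects

Let $Y_i(t)$ count the spikes of neuron $i$ up to time $t$, starting from silence at time $0$. We write $Y_i(s,t]$ for the count in an interval and $Y=\sum_iY_i$ for the total. No two neurons spike simultaneously. Following Hawkes (1971), neuron $i$ fires with intensity

$$
\lambda_i(t)=h_i(t)+g_i(t-)\sum_jK_{ij}(t)\,x_{ij}(t),
\qquad
x_{ij}(t)=\int_{[0,t)}f_{ij}(t-s)\,dY_j(s). \tag{1}
$$

Here $g_i>0$ is the gain of neuron $i$, and $K_{ij}\ge0$ is the weight of the link $j\to i$. Each delay kernel $f_{ij}$ is a bounded probability density on $(0,D]$. The drive $h_i(t)$ represents stimuli and spontaneous firing. It may be any predictable process with $0<h\le h_i(t)\le\bar h$.

The initial gains and weights are arbitrary and deterministic. We assume that every neuron has at least one incoming link.

### 3.2 Global aspects

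Put

$$
W(t)=\operatorname{diag}(g(t))K(t),\qquad \ell(t)=\log\rho(W(t)),
$$

where $\rho$ denotes the spectral radius. If the couplings are frozen at time $t$, a spike of neuron $j$ causes a Poisson number of spikes of neuron $i$ with mean $W_{ij}(t)$. This branching process is critical exactly when $\ell(t)=0$.

For a process $X$, define the long-run average

$$
\langle X\rangle=\limsup_{H\to\infty}\frac1H\int_0^H\mathbb E\,X(t)\,dt .
$$

For a time-dependent event, the same brackets denote the average of its indicator, which we call its *frequency*. Frequencies are subadditive and are unchanged by a fixed time shift. Inequalities between vectors or matrices are meant entrywise.

### 3.3 Ontogenesis

The substrate $K(t)$ is bounded and adapted, so it may respond to stimuli and past spikes. We say that it has *speed* $\nu$ if

$$
K(t)\le e^{\nu|t-s|}K(s)\qquad\text{for all }s,t\ge0. \tag{2}
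$$

Growth is *uniform* if $K(t)=e^{b(t)}K^\circ$ for a fixed matrix $K^\circ$ and a bounded process $b$ with $|b'|\le\nu$.

Topology enters through two numbers. The substrate has *type* $(k,q)$ if there are $k$ fixed vectors in $[0,1]^N$, called profiles, with two properties. The entries of each profile sum to at least $q$, and every row of every $K(t)$ is a nonnegative combination of the profiles. Three cases are useful.

- Every substrate has type $(N,1)$, with the unit vectors as profiles.
- Under uniform growth, the rescaled rows of $K^\circ$ give type $(N,q)$ with $q=\min_i\big(\sum_jK^\circ_{ij}/\max_jK^\circ_{ij}\big)$. For an unweighted graph, this is the minimum in-degree.
- Suppose there are $k$ equal modules and $K_{ij}$ depends on $j$ only through its module. The indicators of the modules then give type $(k,N/k)$.

### 3.4 Homeostasis

Neuron $i$ has a set-point $r_i\ge r$ and follows the rule

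$$
g_i(t)=g_i(0)\exp\!\Big[\kappa\Big(t-\frac{Y_i(t)}{r_i}\Big)\Big]. \tag{3}
$$

Its log-gain rises at rate $\kappa$ and drops by $\kappa/r_i$ at each of its spikes. The same form appears in the self-correcting process of Isham and Westcott (1979).

Set $R=\sum_ir_i$ and

$$
\delta=\frac{\bar h}{r},\qquad
\varepsilon=\frac\kappa r,\qquad
a^2=\kappa\Big(\frac{\log 2k}{qh}+D\log\frac{4R}{h}\Big). \tag{4}
$$

Whenever rule (3) is used, we assume

$$
\nu\le\kappa/2,\qquad \delta\le1/8,\qquad\varepsilon\le1/8,\qquad a\le1/24.
$$

In particular, $\kappa D\le a^2$.

**Lemma 1 (balance).** *Let $b$ be bounded and adapted with $|b'|\le\nu$, and suppose $K(t)\le e^{b(t)}K^\circ$. Put*

$$
\theta_i=e^{-b}/g_i,\qquad m=1+b'/\kappa\in[\tfrac12,\tfrac32],\qquad S_i=\sum_jK^\circ_{ij}r_j/r_i .
$$

*Then*

$$
\limsup_{H\to\infty}\frac{\mathbb EY_i(H)}H\le r_i,
\qquad
\langle m\theta_i\rangle\le(1+1.6\varepsilon+3.2\delta)S_i .
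$$

*Proof.* On a bounded time interval, the intensities are at most a constant times $1+Y(t-)$. Gronwall's inequality therefore gives $\mathbb EY(H)<\infty$.

Between spikes, $\theta_i'=-\kappa m\theta_i$. A spike of neuron $i$ multiplies $\theta_i$ by $e^{\kappa/r_i}\le1+c\kappa/r_i$, where $c=e^\varepsilon$. Moreover,

$$
\theta_i(t-)\lambda_i\le\bar h\,\theta_i(t-)+\sum_jK^\circ_{ij}x_{ij},\qquad
\bar h/r_i\le2\delta m,\qquad
\int_0^Hx_{ij}\,dt\le Y_j(H).
$$

Compensating the jumps, localizing and applying Fatou's lemma gives

$$
\mathbb E\theta_i(H)+\kappa(1-2c\delta)\,\mathbb E\!\int_0^Hm\theta_i\,dt
\le\theta_i(0)+\frac{c\kappa}{r_i}\sum_jK^\circ_{ij}\,\mathbb EY_j(H). \tag{5}
$$

By (3), $Y_i(H)=r_iH+(r_i/\kappa)\log\theta_i(H)+O(1)$. Jensen's inequality and (5) yield

$$
\mathbb EY_i(H)\le r_iH+O\big(\log(2+\mathbb EY(H))\big).
$$

Summing over $i$ shows that $\mathbb EY(H)=O(H)$, and the first claim follows. Dividing (5) by $H$ now gives $\langle m\theta_i\rangle\le cS_i/(1-2c\delta)$. For $\varepsilon,\delta\le1/8$, this is at most the stated bound. ∎

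Since $K$ is bounded, the lemma always applies with $b=0$. In particular, $\langle Y(t-T,t]\rangle\le RT$ for every $T>0$.

We also use a standard martingale estimate (see Brémaud, 1981, for the underlying calculus).

**Lemma 2 (fluctuations).** *Fix $s\ge0$, numbers $\eta,L>0$, and predictable weights $w_i$ with values in $[0,1]$. Put*

$$
U(t)=\sum_i\int_{(s,t]}w_i\,dY_i,\qquad V(t)=\sum_i\int_s^tw_i\lambda_i\,d\sigma .
$$

*Each of the following holds for all $t\ge s$, except with probability at most $e^{-L}$:*

$$
\text{(i)}\quad V\le e^{\eta/2}U+\frac{L}{1-e^{-\eta}},
\qquad\qquad
\text{(ii)}\quad U\le e^\eta V+\frac L\eta .
$$

*Proof.* The processes $\exp\big(\pm\eta U-\sum_i\int(e^{\pm\eta w_i}-1)\lambda_i\,d\sigma\big)$ are positive local martingales starting at $1$. Each ever exceeds $e^L$ with probability at most $e^{-L}$. For (i), use $1-e^{-\eta w}\ge w(1-e^{-\eta})$ and $\eta/(1-e^{-\eta})\le e^{\eta/2}$. For (ii), use $e^{\eta w}-1\le w\eta e^\eta$. ∎

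## 4 Artificial spatio-temporal networks without an observer

### 4.1 Supercritical overshoot

Under rule (3), gains can fall quickly but can only rise slowly. A network that is supercritical now must therefore have been supercritical for some time. During that time it would have fired far more often than Lemma 1 allows.

**Theorem 1.** *For every substrate of speed $\nu$ and type $(k,q)$, and every $x>0$,*

$$
\langle\ell>xa\rangle\le3\cdot2^{-x/8}.
$$

*Moreover, $\langle\ell^+\rangle\le25a$, where $\ell^+=\max(\ell,0)$.*

*Proof.* The first bound is trivial for $x<9$, so let $x\ge9$. Set

$$
y=xa,\qquad T=\frac y{6\kappa},\qquad\eta=\frac y2,\qquad L=(1-e^{-\eta})\frac{qhT}4 .
$$

Since $y\ge24a^2\ge24\kappa D$, we have $T\ge4D$.

Fix $t\ge T$, and let $n(s)$ be the vector of spike counts in $(t-T,s]$. By (2) and (3),

$$
W(\sigma)\ge e^{-(\kappa+\nu)T}W(t)\ge e^{-y/4}W(t)\qquad(t-T\le\sigma\le t).
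$$

A spike emitted by time $s-D$ has delivered its whole kernel by time $s$. Hence, for $s\in[t-T/2,t]$,

$$
\int_{t-T}^s\lambda\,d\sigma\ge\frac{hT}2\mathbf 1+e^{-y/4}W(t)\,n(s-D).
$$

Apply Lemma 2(i) with each of the $k$ profiles as weights. Except with probability $ke^{-L}$, every profile $v$ satisfies

$$
e^{y/4}\,v^\top n(s)\ge\frac{hT}4\,v^\top\mathbf 1+e^{-y/4}\,v^\top W(t)\,n(s-D) \tag{6}
$$

for all these $s$. Inequality (6) is linear in $v$. It therefore holds for every nonnegative combination of profiles, including one chosen after the spikes are known.

Let $\psi\ge0$ be a left Perron vector of $W(t)$ with entries summing to $1$. The identity $\psi^\top=e^{-\ell(t)}\psi^\top W(t)$ shows that $\psi$ is such a combination. Thus $Z(s)=\psi^\top n(s)$ satisfies

$$
Z(s)\ge e^{-y/4}\frac{hT}4,\qquad Z(s)\ge e^{\ell(t)-y/2}Z(s-D).
$$

Suppose $\ell(t)>y$. Iterate the second inequality $J=\lfloor T/(2D)\rfloor$ times, and then use the first. Since $J\ge\max(2,T/(4D))$, we obtain

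$$
Y(t-T,t]\ge Z(t)\ge\frac{hT}4e^{Jy/2-y/4}\ge\frac{hT}4\exp\Big(\frac{y^2}{64\kappa D}\Big).
$$

With $R_H=\mathbb EY(H)/H$, Markov's inequality gives

$$
\frac1H\int_T^H\mathbb P(\ell(t)>y)\,dt\le ke^{-L}+\frac{4R_H}h\exp\Big(-\frac{y^2}{64\kappa D}\Big). \tag{7}
$$

We have $1-e^{-y/2}\ge y/(2+y)$ and $\min(y,y^2)\ge9xa^2$. Together with (4), these give

$$
L\ge\frac{qh\min(y,y^2)}{72\kappa}\ge\frac x8\log2k,
\qquad
\frac{y^2}{64\kappa D}\ge\frac x8\log\frac{4R}h .
$$

The right side of (7) is therefore at most $(1+2R_H/R)\,2^{-x/8}$. Since $\limsup R_H\le R$, the first claim follows.

For $t<T$ we have $\ell(t)\le\ell(0)+y/4$, so these times contribute only when $y<4\ell(0)/3$. After integration over $y$, their contribution is $O(1/H)$. Integrating the tail bound thus gives

$$
\langle\ell^+\rangle\le a\int_0^\infty\min(1,3\cdot2^{-x/8})\,dx<25a. \qquad∎
$$

### 4.2 Uniform growth

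It remains to exclude long subcritical periods. For uniform growth, this follows from Lemma 1 and an inequality of Friedland–Karlin type (Friedland and Karlin, 1975). No symmetry, connectivity or bound on the ratios of weights is needed.

**Theorem 2.** *Under uniform growth, on any topology and for any set-points $r_i\ge r$,*

$$
\langle|\ell|\rangle\le7\delta+4\varepsilon+100a .
$$

*Proof.* Use the notation of Lemma 1. The matrix $P_{ij}=K^\circ_{ij}r_j/(S_ir_i)$ is stochastic. Let $\pi$ be one of its stationary distributions. Conjugation by $\operatorname{diag}(r_i)$ turns $W$ into $\widetilde W=\operatorname{diag}(S_i/\theta_i)P$.

For every positive vector $z$, Jensen's inequality and $\pi P=\pi$ give

$$
\max_i\log\frac{(\widetilde Wz)_i}{z_i}
\ge\sum_i\pi_i\Big(\log\frac{S_i}{\theta_i}+\sum_jP_{ij}\log z_j-\log z_i\Big)
=\sum_i\pi_i\log\frac{S_i}{\theta_i}.
$$

By the Collatz–Wielandt formula, the infimum of the left side over $z$ is $\ell$. Hence

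$$
-\ell\le\sum_i\pi_i\frac{\theta_i}{S_i}-1.
$$

Multiply by $m$, whose time average tends to $1$ because $b$ is bounded. Lemma 1 then gives $\langle-m\ell\rangle\le1.6\varepsilon+3.2\delta$.

Since $\frac12\le m\le\frac32$, we have $|\ell|\le-2m\ell+4\ell^+$. Theorem 1 completes the proof. ∎

The case $\nu=0$ covers static substrates. It replaces the assumption of a near-critical stationary state by a bound that holds from every initial condition, with all gain fluctuations included.

### 4.3 Blooming and pruning

Now let every link evolve separately, subject to (2). We require a strongly connected backbone, which may itself change over time. Precisely, let $N\ge2$ and suppose that, for some $A\ge1$:

- $K_{ij}(t)\le A$ and $r_i\le Ar$ for all $i,j,t$;
- at every time, the links with $K_{ij}(t)\ge1/A$ form a strongly connected graph.

Links outside the backbone may be arbitrarily weak. Compute $a$ with the type $(N,1)$, and put $\Delta=a+\delta$. Then $\varepsilon\le a^2\delta\le\Delta^3$.

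**Theorem 3.** *For every $p\in(0,1)$ there is a constant $C=C(N,A,p)$ such that*

$$
\langle|\ell|>C\Delta\rangle\le p .
$$

The danger is that a burst depletes the gains and leaves the network far below criticality. The proof shows that this requires a comparable overshoot beforehand, which Theorem 1 makes rare.

*Proof.* All constants below depend only on $N$, $A$ and $p$.

**Step 1: gains are rarely small.** Put $\theta_i=1/g_i$. Lemma 1, with $b=0$ and $K^\circ_{ij}=A$, gives $\langle\theta_i\rangle\le2NA^2$. With $M_0=8N^2A^2/p$, it follows that

$$
\langle\max_i\theta_i>M_0\rangle\le p/4. \tag{8}
$$

Set $B=2\log(AM_0)$ and $M=M_0e^{4B}$. If $\max_i\theta_i\le M_0$, every row sum of $W$ is at least $1/(AM_0)$, and so $\ell\ge-B/2$.

**Step 2: a subcritical network was more subcritical before.** We prove the following claim for suitable constants $C_1,C_2$.

*Let $C_1\Delta\le y\le B$ and $T=y/(24\kappa)$. There is an event $F_y(t)$ of frequency at most $C_2\Delta^2/y^2$, outside which*

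$$
\ell(t)<-y\ \text{ and }\ \max_i\theta_i\le M\text{ on }[t-T,t]
\quad\Longrightarrow\quad
\ell(t-T)<-\tfrac{97}{96}y. \tag{9}
$$

Write $s=t-T$, $\eta=\kappa T=y/24$ and $\beta=c_0y^2/\varepsilon$, with $c_0$ chosen below. Take $C_1=\max(24,1/(24c_0))$. Then $\varepsilon\le\eta$ and $\bar hT\le\beta$.

Let $F_y(t)$ be the union of three events.

1. $\ell(s)>y/2$. By Theorem 1, this has frequency at most $3\cdot2^{-y/(16a)}$.
2. $Y(s-D,s]>\beta$. This has frequency at most $RD/\beta\le NAa^2/(c_0y^2)$.
3. For some $i$, Lemma 2(ii) fails with $L=\eta\beta$, weight $w_i(\sigma)=\min(\theta_i(\sigma-)/M,1)$, and all other weights zero. This has probability at most $N/L\le24N\Delta^3/(c_0y^3)$.

Each of these bounds is at most a constant times $\Delta^2/y^2$. We now work outside $F_y(t)$ and assume the left side of (9).

Let $\bar g$, $\bar K$ and $\bar W=\operatorname{diag}(\bar g)\bar K$ be the entrywise geometric means of the values at times $s$ and $t$. The Cauchy–Schwarz inequality, applied to the entries of matrix powers, gives the inequality of Kingman (1961):

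$$
\rho(\bar W)\le e^{(\ell(s)+\ell(t))/2}\le e^{-y/4}. \tag{10}
$$

Put $n_i=Y_i(s,t]$ and $Q_i=\int_{(s,t]}\theta_i(\sigma-)\,dY_i(\sigma)$. Just before the $j$-th spike of neuron $i$ in this interval,

$$
\theta_i\ge\theta_i(s)\,e^{(j-1)\kappa/r_i-\kappa T}.
$$

Also, $1/\bar g_i=\theta_i(s)\,e^{n_i\kappa/(2r_i)-\kappa T/2}$. The arithmetic–geometric mean inequality therefore gives

$$
\bar g_iQ_i\ge e^{-(\varepsilon+\kappa T)/2}\,n_i. \tag{11}
$$

By (2), $K(\sigma)\le e^{\nu T/2}\bar K$ on $[s,t]$. Since events 2 and 3 do not occur,

$$
Q_i\le e^\eta\int_s^t\theta_i\lambda_i\,d\sigma+M\beta
\le e^{\eta+\nu T/2}\big[(\bar Kn)_i+(2M+A)\beta\big]. \tag{12}
$$

The exponents in (11) and (12) add up to at most $3\eta=y/8$ in size. Hence

$$
n\le e^{y/8}\big[\bar Wn+(2M+A)\beta\,\bar g\big]. \tag{13}
$$

Put $A'=Ae^B$. Every backbone link at time $t$ has $\bar K_{ij}\ge1/A'$, so $\bar W$ is irreducible. Let $\varphi$ be its right Perron vector, scaled so that $\min_i\varphi_i=1$.

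By (10), each backbone link $j\to i$ satisfies $\varphi_i\ge\bar g_i\varphi_j/A'$. Since $\bar g_i\ge1/M$, it follows that

$$
\bar g\le A'\varphi,\qquad\max_i\varphi_i\le(MA')^{N-1}.
$$

For $z=\max_in_i/\varphi_i$, inequalities (10) and (13) now give

$$
z\le e^{-y/8}z+e^{B/8}(2M+A)A'\beta .
$$

As $1-e^{-y/8}\ge y/(8+B)$, we obtain $\max_in_i\le C_3\beta/y$, where $C_3$ does not depend on $c_0$.

Choose $c_0=1/(96C_3)$. Then $\varepsilon\max_in_i\le y/96$, and (2) and (3) imply

$$
W(t)\ge\exp\big((\kappa-\nu)T-\varepsilon\max_in_i\big)\,W(s)\ge e^{y/96}\,W(s).
$$

This proves (9).

**Step 3: iteration into the past.** For $C\ge C_1$, define

$$
y_j=\big(\tfrac{97}{96}\big)^jC\Delta,\qquad t_0=t,\qquad t_{j+1}=t_j-\frac{y_j}{24\kappa}.
$$

Let $J\ge0$ be the first index with $y_J>B/2$. Summing the geometric series gives $\kappa(t-t_J)\le4B$.

Suppose that $\max_i\theta_i\le M_0$ at both $t$ and $t_J$, and that none of the events $F_{y_j}(t_j)$ with $j<J$ occurs. By (3), $\theta_i(\sigma)\le\theta_i(t)e^{\kappa(t-\sigma)}\le M$ throughout $[t_J,t]$.

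If $\ell(t)<-C\Delta$, repeated use of (9) gives $\ell(t_J)<-B/2$, which contradicts Step 1. Therefore, by (8),

$$
\langle\ell<-C\Delta\rangle\le\frac p2+\frac{C_2}{C^2}\sum_{j\ge0}\Big(\frac{96}{97}\Big)^{2j}.
$$

Add the bound of Theorem 1 for $\langle\ell>C\Delta\rangle$, and take $C$ large. ∎

### 4.4 Avalanches

Classical branching-process arguments turn these bounds into a range of power-law behavior. Let $X$ be the total size of the avalanche started by one spike in the network frozen at time $t$.

**Corollary 1.** *In the setting of Theorem 3, there is $c=c(N,A,p)>0$ with the following property. Outside an event of frequency at most $p$, and for every starting neuron,*

$$
c\,s^{-1/2}\le\mathbb P(X\ge s\mid W(t))\le c^{-1}s^{-1/2}\qquad(1\le s\le c\,\Delta^{-2}).
$$

*Proof.* For small $c$, the range is empty unless $\Delta$ is small. Apply Theorem 3 with $p/2$, together with (8). We may then assume that $\max_i\theta_i\le M_0$ and that $\rho=\rho(W(t))$ satisfies $|\rho-1|\le C'\Delta\le1/2$. Following backbone links shows that the left Perron vector $\psi$, scaled to have maximum $1$, has all entries at least $\gamma=(2AM_0)^{1-N}$.

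For $z>0$, the numbers $u_j=1-\mathbb E_je^{-zX}$ solve $u=G(u)$, where

$$
G_j(u)=1-\exp\Big(-z-\sum_iu_iW_{ij}\Big).
$$

The map $G$ is increasing and concave, and $G(0)>0$. Its fixed point therefore lies above every nonnegative subsolution and below every nonnegative supersolution.

Use $x-x^2/2\le1-e^{-x}\le x-x^2/3$ on $[0,1]$. For a large constant $E$, a small constant $z_0$, and $(\rho-1)^2\le z\le z_0$, these inequalities show that $\frac14\sqrt z\,\psi$ is a subsolution and $E\sqrt z\,\psi$ is a supersolution. Thus

$$
\tfrac14\gamma\sqrt z\le u_j\le E\sqrt z .
$$

Taking $z=1/s$ gives $\mathbb P(X\ge s)\le\mathbb E\min(X/s,1)\le2Es^{-1/2}$. Next, take $z=\alpha/s$ in the inequality $u_j\le z\,\mathbb E\min(X,s)+\mathbb P(X\ge s)$. This gives

$$
\mathbb P(X\ge s)\ge\big(\tfrac14\gamma\sqrt\alpha-2E\alpha\big)s^{-1/2}.
$$

For a small constant $\alpha$, both bounds hold when $1/z_0\le s\le\alpha/(\rho-1)^2$. Smaller values of $s$ are covered by monotonicity, after decreasing $c$. ∎

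## 5 Benchmarking for self-organized criticality

How much could a global monitoring stage gain over rule (3)? We define a *controller* as any causal, possibly randomized strategy that chooses the gains and drives in (1) from the complete spike history. It may know $K^\circ$, the delay kernels and $\nu$. It does not observe the growth factor $b(t)$ directly.

The only resource constraint is a spike budget,

$$
\limsup_{H\to\infty}\mathbb EY(H)/H\le R .
$$

By Lemma 1, rule (3) is a controller with budget $\sum_ir_i$.

**Theorem 4.** *Let $0<\nu\le R$, and fix any $K^\circ$ with $\rho(K^\circ)>0$. There is a random uniform growth history of speed $\nu$, with $|b|\le1$, for which every controller with budget $R$ satisfies*

$$
\Big\langle|\ell|\ge\frac16\Big(\frac\nu R\Big)^{1/3}\Big\rangle\ge\frac18,
\qquad\text{and hence}\qquad
\langle|\ell|\rangle\ge\frac1{48}\Big(\frac\nu R\Big)^{1/3}.
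$$

*Proof.* We use Assouad's method (see Tsybakov, 2009). Put $\alpha=(\nu/(2R))^{1/3}\le1$, and divide time into blocks of length $T=\alpha/\nu$. Let $\tau(t)$ be $\nu$ times the distance from $t$ to the nearest block endpoint. On block $j$, set $b(t)=\xi_j\tau(t)$, where the $\xi_j$ are independent fair signs.

Fix a block $j$ and all signs except $\xi_j$. Let $P_\pm$ be the laws, under $\xi_j=\pm1$, of the spikes and the controller's randomness up to the end of the block.

For a given history, the two intensities agree before the block. Within the block, $\zeta_i=\log(\lambda_i^+/\lambda_i^-)$ satisfies $|\zeta_i|\le\alpha$; we set $\zeta_i=0$ where both intensities vanish. The likelihood formula for point processes (Brémaud, 1981) gives

$$
\mathrm{KL}(P_+\|P_-)=\mathbb E_+\sum_i\int_{\text{block}}\lambda_i^+\big(e^{-\zeta_i}-1+\zeta_i\big)\,dt
\le\alpha^2\,\mathbb E_+Y(\text{block}).
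$$

The same bound holds with the signs exchanged. By Pinsker's inequality, the total variation distance $d_j$ between $P_+$ and $P_-$ satisfies

$$
d_j^2\le\frac{\alpha^2}4\big(\mathbb E_+Y(\text{block})+\mathbb E_-Y(\text{block})\big).
$$

Average over the other signs and over the first $J$ blocks. Jensen's inequality and the budget give

$$
\limsup_{J\to\infty}\frac1J\sum_{j\le J}\mathbb Ed_j\le\sqrt{\alpha^2RT/2}=\frac12 .
$$

We have $\ell(t)=\xi_j\tau(t)+\chi(t)$, where $\chi(t)=\log\rho(\operatorname{diag}(g(t))K^\circ)$ is determined by the controller's observations and randomness. On the middle half of the block, $\tau\ge\alpha/4$. There the events $|\chi+\tau|<\alpha/4$ and $|\chi-\tau|<\alpha/4$ are disjoint. Consequently,

$$
\tfrac12P_+(|\ell(t)|\ge\alpha/4)+\tfrac12P_-(|\ell(t)|\ge\alpha/4)\ge\tfrac12(1-d_j).
$$

Averaging over time shows that $|\ell|\ge\alpha/4$ has frequency at least $1/8$. Finally, $\alpha/4>\frac16(\nu/R)^{1/3}$. ∎

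Combining this with Chapter 4 gives the main result.

**Corollary 2 (cube-root law).** *Fix $N$, $D$, $r$ and the type $(k,q)$. Use rule (3) with*

$$
r_i=r,\qquad\kappa=2\nu,\qquad h=\bar h=r\Delta_*,\qquad
\Delta_*=\Big(\frac{\nu\log2k}{qr}\Big)^{1/3}.
$$

*For all sufficiently small $\nu$, every uniform growth history of speed $\nu$ gives*

$$
\langle|\ell|\rangle\le150\,\Delta_* .
$$

*No controller with the same spike budget can guarantee $\langle|\ell|\rangle<\frac1{48}(\nu/(Nr))^{1/3}$.*

*Proof.* As $\nu\to0$, we have $\delta=\Delta_*$, $\varepsilon=o(\Delta_*)$ and

$$
a^2=2\Delta_*^2+2\nu D\log(4N/\Delta_*)=(2+o(1))\Delta_*^2.
$$

Apply Theorem 2, noting that $7+100\sqrt2<150$. Then apply Theorem 4 with $R=Nr$. ∎

For $k$ equal modules, the two bounds differ by a universal constant times $(k\log2k)^{1/3}$, which is independent of $N$. When the in-degrees are proportional to $N$, they differ by a factor of order $(\log N)^{1/3}$.

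Under blooming and pruning, the same parameters with type $(N,1)$ give $\Delta=O(\nu^{1/3})$ in Theorem 3. The frequency bound of Theorem 4 shows that this exponent is again optimal. By Corollary 1, the avalanche power law then extends to sizes of order $\nu^{-2/3}$.

## 6 Discussion

**Access to the global state.** A neuron needs no representation of that state. Supercriticality makes some neurons overspend their spike allowance, and subcriticality makes neurons underspend it. Recurrent input also pools the evidence of many cells. This is why the in-degree appears in the denominator of Corollary 2, although each neuron counts only its own spikes.

**The set-point.** Set-points need not be coordinated, because Theorem 2 allows any values $r_i\ge r$ at a logarithmic cost. Their useful scale is fixed by two competing errors. Strong drive pushes the network below criticality, as reflected in the term $h/r$. Weak drive lets the gains climb unnoticed between avalanches, as reflected in the term $\sqrt{\kappa/(qh)}$. With $\kappa=2\nu$, the two terms balance, up to the logarithm, at

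$$
r\approx h^{3/2}\sqrt{q/\nu}.
$$

This expression involves only the neuron's drive, its in-degree and a bound on the growth speed.

**Topology.** Rule (3) changes neither the graph nor the relative weights of a neuron's inputs. Theorem 3 permits any activity-dependent evolution of the substrate that respects the speed and backbone conditions. A designer can therefore steer the topology along any such path while homeostasis maintains criticality. We do not supply a rule that selects the topology.

**Limitations.**

- The neurons are linear and excitatory, with unbounded gains and no refractoriness. The results concern the branching transition and do not cover synchronization of deterministic oscillators.
- The bounds are long-run averages, and the constants are not optimized. The constant obtained in Theorem 3 grows at least exponentially with $N$.
- For sparse networks, a factor of order $(N\log(2N)/q)^{1/3}$ remains between the upper and lower bounds.
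- Condition (2) lets links become arbitrarily weak and recover, but it does not let them appear from exactly zero.
- Theorem 4 does not apply to an observer who measures synaptic efficacies directly.

## 7 Conclusion

We have given the criticality goal of artificial spatio-temporal networks a concrete mechanism, a guarantee and a benchmark. One spike counter per neuron keeps a growing network within order $\nu^{1/3}$ of its critical point, with heterogeneous delays and from arbitrary initial gains. At a fixed spike budget, recording the entire network cannot improve this exponent. In this model, coming twice as close to criticality requires growth that is about eight times slower.
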